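\documentclass[a4paper,leqno,10pt]{amsart}
\usepackage[a4paper,left=90pt,right=90pt,bottom=100pt,top=100pt]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\defect}{def}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\lead}{lead}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\gr}{gr}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
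\newcommand{\RR}{\mathbb{R}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\Ascr}{\mathscr{A}}
\newcommand{\Mscr}{\mathscr{M}}
\newcommand{\Wt}{\widetilde{W}}

\title[Newton strata with prescribed Frobenius kernel]{Newton strata with prescribed Frobenius kernel in Shimura varieties of PEL type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We refine Hamacher's theorem on the dimension and closure of Newton strata by prescribing also the Frobenius kernel of an EL factor of the universal Barsotti-Tate group. For a factor $\GL_h$ this kernel is described by a partition $\lambda$. We determine the non-empty refined strata and their closures, and show that they have pure codimension $\sum(i-1)\lambda_i$ in the Newton stratum. On the Rapoport-Zink space, the orbits of their irreducible components are counted by Kostka numbers.

These results come from a reciprocity which holds for every unramified EL factor: the refined strata of the Rapoport-Zink space have the same dimension and the same number of orbits of top-dimensional components as affine Deligne-Lusztig varieties for another general linear group and the reciprocal slopes. Examples show that the dimension formula extends neither to both Frobenius and Verschiebung kernels nor to the Siegel case.
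\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime, $k=\overline{\mathbb F}_p$ and $L=W(k)[1/p]$, with Frobenius $\sigma$. Let $\Ascr_0$ be the special fibre over $k$ of a Shimura variety of PEL type with connected group $G$ and hyperspecial level at $p$. Its Newton strata $\Ascr_0^b$ are indexed by the partially ordered set $B(G,\mu)$. Hamacher \cite[Thm.~1.1]{Ham15} proved that $\Ascr_0^b$ is equidimensional of dimension
\[
 \delta(b):=\langle\rho,\mu+\nu(b)\rangle-\tfrac12\defect(b)
\]
and that its closure is $\Ascr_0^{\le b}=\bigcup_{b'\le b}\Ascr_0^{b'}$. Here $\nu(b)$ is the Newton point, $\defect(b)$ the defect and $2\rho$ the sum of the positive roots. The theorem has since been extended to Shimura varieties of Hodge type \cite{Ham17} and of abelian type \cite{SZ22}. Here we strengthen its conclusion, by controlling a second invariant together with the isogeny class.

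We assume that the algebra with involution has, over $\QQ_p$, a factor $\mathrm M_m(E)\times\mathrm M_m(E)^{\rm opp}$. This is type (I) of \cite[\S4.1]{Ham15}; it occurs for unitary groups at the places above $p$ which split in the CM extension. The field $E$ is unramified over $\QQ_p$, say of degree $f$, and
\[
 G_{\QQ_p}=\Res_{E/\QQ_p}\GL_h\times G'.
\]
By Morita equivalence the factor gives a Barsotti-Tate group $H$ with $O_E$-action over $\Ascr_0$. Put $d=\dim H$ and $c=\dim H^\vee$, and assume $c,d>0$. The second invariant is the isomorphism class of the Frobenius kernel $H[F]$ with its $O_E$-action. Equivalently, it is the Hasse-Witt matrix up to change of basis. It determines the $a$-number and the rank of the multiplicative part.

\subsection{The main results}

Suppose first that $E=\QQ_p$. At a geometric point we have
\[
 H[F]\cong\mu_p^{\,d-|\lambda|}\times\prod_i W_{\lambda_i}[F]
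\]
for a unique partition $\lambda=(\lambda_1\ge\dots\ge\lambda_c\ge0)$, where $W_m$ is the group of Witt vectors of length $m$. We call $\lambda$ the \emph{type} of $H[F]$. Let $\Ascr_0^{b,\lambda}\subset\Ascr_0^b$ be the locus of type $\lambda$. Put $n(\lambda)=\sum_i(i-1)\lambda_i$, and write
\[
 \lambda'\preceq\lambda\quad\text{if}\quad\sum_i\min(\lambda'_i,j)\ge\sum_i\min(\lambda_i,j)\ \text{ for all }j\ge1.
\]
On partitions of equal size this is the dominance order.

Let the simple isogeny factors of $H$ on $\Ascr_0^b$ have codimensions $c_i$ and dimensions $d_i$. Discard those with $c_i=0$. Let $\nu^\dagger(b)\in\QQ^c$ be the decreasing vector to which each remaining factor contributes $c_i$ entries $d_i/c_i$. Let $\lambda(b)$ be the partition obtained by dividing each remaining $d_i$ into $c_i$ integers which differ by at most one.

\begin{theorem}\label{thm main}
Let $E=\QQ_p$ and $b\in B(G,\mu)$, and let $\lambda$ be a partition with at most $c$ parts.
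\begin{enumerate}
\item $\Ascr_0^{b,\lambda}$ is non-empty if and only if $\nu^\dagger(b)\le\lambda$ in the dominance order, which includes equality of the sums.
\item In this case $\Ascr_0^{b,\lambda}$ is equidimensional of dimension
\[
 \langle\rho,\mu+\nu(b)\rangle-\tfrac12\defect(b)-n(\lambda).
\]
\item In this case its closure in $\Ascr_0$ is the union of the $\Ascr_0^{b',\lambda'}$ with $b'\le b$ and $\lambda'\preceq\lambda$.
\end{enumerate}
\end{theorem}

If $\lambda$ has at most one part, this is Hamacher's theorem together with the density of the locus $a(H)\le1$, which is due to de Jong and Oort \cite{dJO00,Oo01}. The closest earlier result on larger $a$-numbers seems to be Harashita's description \cite{Har04} of the $a$-number strata in the supersingular locus of the Siegel variety.

The key step concerns Rapoport-Zink spaces and holds for every $E$. Let $M=\bigoplus_{\tau\in\ZZ/f}M_\tau$ be the contravariant Dieudonn\'e module of $H$ at a point of $\Ascr_0^b$. Let the simple summands of $(M_0[1/p],V^f)$ have ranks $h_i$ and slopes $c_i/h_i$. We define the \emph{reciprocal class} $b^\dagger\in B(\GL_c)$ to have a simple summand of rank $c_i$ and slope $h_i/c_i$ for each $i$ with $c_i>0$.

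Put $r_\tau=\dim M_\tau/VM_{\tau+1}$, so that $\sum r_\tau=c$. Let $P\subset\GL_c(L)$ be the standard parahoric subgroup with block sizes $r_\tau$. In section~\ref{sect RZ} we encode the isomorphism class of $H[F]$ by a double coset $w\in P\backslash\GL_c(L)/P$. Consider the affine Deligne-Lusztig variety
\[
 X_w(b^\dagger)=\{gP\mid g^{-1}b^\dagger\sigma(g)\in w\}.
\]
Let $\Mscr(b)$ be the reduced Rapoport-Zink space of $H$ with its $O_E$-action, and $J$ the group of $O_E$-linear self-quasi-isogenies. A superscript $w$ or $\lambda$ denotes the locus with the given Frobenius kernel.

\begin{theorem}\label{thm RZ}
\begin{enumerate}
\item $\Mscr(b)^w$ is non-empty if and only if $X_w(b^\dagger)$ is. Both have the same dimension. They have the same number of orbits of top-dimensional irreducible components, under $J$ and under the $\sigma$-centraliser of $b^\dagger$ respectively.
\item Let $E=\QQ_p$ and $\nu^\dagger(b)\le\lambda$. Then $\Mscr(b)^\lambda$ has pure codimension $n(\lambda)$ in $\Mscr(b)$. The number of $J$-orbits of its irreducible components is the Kostka number $K_{\lambda,\lambda(b)}$.
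\end{enumerate}
\end{theorem}

For $\lambda$ with one part the Kostka number is $1$, as found by Viehmann \cite{Vi08}. If $H$ is supersingular, every partition $\lambda$ of $d$ occurs, and the orbits are as numerous as the standard Young tableaux of shape $\lambda$.

For general $E$ we obtain the following form of Theorem~\ref{thm main}. We write $2\rho_c$ for the sum of the positive roots of $\GL_c$.

\begin{theorem}\label{thm general}
\begin{enumerate}
\item $\Ascr_0^{b,w}$ is non-empty if and only if $X_w(b^\dagger)$ is. Its dimension is then $\delta(b)-\dim\Mscr(b)+\dim X_w(b^\dagger)$.
\item Assume that $\dim X_w(\beta)+\langle\rho_c,\nu(\beta)\rangle+\frac12\defect(\beta)$ has the same value for all $\beta\in B(\GL_c)$ with $X_w(\beta)\ne\emptyset$. Then each non-empty $\Ascr_0^{b,w}$ is equidimensional, and its codimension in $\Ascr_0^b$ does not depend on $b$. Its closure in $\Ascr_0^w$ is $\bigcup_{b'\le b}\Ascr_0^{b',w}$.
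\end{enumerate}
\end{theorem}

The assumption in (2) holds for all $w$ if $P$ is hyperspecial. If $P$ is an Iwahori subgroup, it holds for the cordial elements of Mili\'cevi\'c and Viehmann \cite{MV20}.

\subsection{Application to deformation theory}

Grothendieck conjectured that a Barsotti-Tate group can be deformed to every Newton polygon allowed by his specialisation theorem. Oort proved this \cite{Oo00,Oo01}, using deformations whose generic $a$-number is at most one. We can prescribe the whole Frobenius kernel of the generic fibre.

\begin{corollary}\label{cor deformation}
Let $H_0$ be a Barsotti-Tate group of dimension $d>0$ and codimension $c>0$ over an algebraically closed field $k'$ of characteristic $p$. Let $b_0$ be its Newton polygon and $\lambda_0$ the type of $H_0[F]$. Let $b$ be a Newton polygon of the same dimension and codimension, and $\lambda$ a partition with at most $c$ parts. Then $H_0$ has a deformation over $k'[\![t]\!]$ with generic invariants $(b,\lambda)$ if and only if
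\[
 b_0\le b,\qquad\lambda_0\preceq\lambda,\qquad\nu^\dagger(b)\le\lambda.
\]
\end{corollary}

\subsection{The limits of the theorem}

One would like Theorem~\ref{thm main} to hold for the whole $p$-kernel and for every PEL type. This is false, as we show in section~\ref{sect examples}. If both $H[F]$ and $H^\vee[F]$ are prescribed, the codimension in the Newton stratum depends on $b$. The same happens for the Frobenius kernel on the Siegel variety of genus $6$. We do not determine the dimensions in these two situations in general. For $E\ne\QQ_p$, every affine Deligne-Lusztig variety of $\GL_c$ of Iwahori level occurs in Theorem~\ref{thm RZ}. So no answer simpler than the one for those varieties is possible there.

\subsection{Overview}

A Dieudonn\'e module gives a chain of lattices which is periodic under $V^f$, and $H[F]$ records the position of this chain relative to its multiple by $p$. A point of an affine Deligne-Lusztig variety is a chain which is periodic under $p$, in given position relative to its image under Frobenius. In section~\ref{sect chains} we show that these two kinds of varieties obey the same recursion with the same initial values. This gives Theorem~\ref{thm RZ}(1) in section~\ref{sect RZ}. The closure relations follow in section~\ref{sect closure} by a purity argument of Viehmann \cite{Vi13}, which is also used in \cite{Ham15} and is recalled in section~\ref{sect newton}.

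The recursion is that of Deligne and Lusztig \cite{DL76}, as developed for affine flag varieties by G\"ortz, He and Nie \cite{GH10,He14,HN14}. Treating $V$ like a uniformiser is familiar from Cartier theory. The encoding of nilpotent representations of a cyclic quiver by affine permutations goes back to Lusztig \cite{Lu90}. An analogue of the reciprocity is that the lattices on a plane curve singularity form an affine Springer fibre over either coordinate; compare \cite{GMV16}.

\begin{notation}
Lattices are $W(k)$-lattices. Sets of lattices are regarded as perfect schemes in products of Witt vector affine Grassmannians \cite{Zhu17,BS17}. Those which occur lie in affine Deligne-Lusztig varieties and are locally perfectly of finite type. We call them varieties and describe them by their $k$-points.
\end{notation}

\section{The Newton stratification}\label{sect newton}

\subsection{Known results}

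We use the following facts.

\begin{enumerate}
\item[(N1)] Each $\Ascr_0^b$ is non-empty of pure dimension $\delta(b)$, and $\Ascr_0^{\le b}$ is closed. If $b$ is maximal among the classes below $b_1$, then $\delta(b_1)=\delta(b)+1$. Every Barsotti-Tate group with the given additional structure over an algebraically closed extension of $k$ occurs in $\Ascr_0$. See \cite{VW13} and \cite[Thm.~1.1, \S3.4]{Ham15}.
\item[(N2)] Let $b$ be maximal among the classes below $b_1$. Let $Z\subset\Ascr_0$ be irreducible and locally closed, with generic point in $\Ascr_0^{b_1}$. Then $Z\cap\Ascr_0^{\le b}$ is empty or of pure codimension one in $Z$. See \cite[\S5.4]{Ham15} and \cite[\S2.1]{Ham17}.
\item[(N3)] After perfection, the product of an Igusa variety and the Rapoport-Zink space for $(G,b,\mu)$ is a pro-\'etale cover of $\Ascr_0^b$. The Igusa variety has pure dimension $\langle2\rho,\nu(b)\rangle$. The Barsotti-Tate group at the image of a point $(x,z)$ is isomorphic to the one at $z$. See \cite{Man05}, \cite[\S4.3]{CS17} and \cite[\S7.3]{Ham15}.
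\end{enumerate}

The Rapoport-Zink space in (N3) is the product of $\Mscr(b)$ and a space for $G'$. Hence $\Ascr_0^{b,w}$ is non-empty, or equidimensional, exactly when $\Mscr(b)^w$ is, and
\begin{equation}\label{eq product}
 \delta(b)-\dim\Ascr_0^{b,w}=\dim\Mscr(b)-\dim\Mscr(b)^w.
\end{equation}

\begin{lemma}[{cf.~\cite[Lemma~5.12]{Vi20}}]\label{lem purity}
Let $T\subset\Ascr_0^{\le b_1}$ be locally closed and $e\in\ZZ$. Assume that all irreducible components of $T$ have dimension at least $\delta(b_1)-e$, and that $\dim(T\cap\Ascr_0^b)\le\delta(b)-e$ for all $b$. Then for $b\le b_1$ every irreducible component of $T\cap\Ascr_0^{\le b}$ has dimension $\delta(b)-e$ and has its generic point in $\Ascr_0^b$.
\end{lemma}

\begin{proof}
By the upper bound it suffices to show that each component $Z$ has dimension at least $\delta(b)-e$. We use descending induction, the case $b=b_1$ being assumed. For $b<b_1$ choose $b_2\le b_1$ immediately above $b$, and a component $Z_2\supset Z$ of $T\cap\Ascr_0^{\le b_2}$. By induction $Z_2$ has dimension $\delta(b_2)-e$ and generic class $b_2$. As $Z$ is a component of $Z_2\cap\Ascr_0^{\le b}$, the claim follows from (N1) and (N2).
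\end{proof}

\subsection{The Hasse-Witt matrix}

The group scheme $H[F]$ is equivalent to the $\ZZ/f$-graded bundle $\Lie H$ with its $p$-th power map. In a local graded basis this map is a tuple of matrices. Let $R$ be the affine space of such tuples. The connected group $C$ of graded changes of basis acts on $R$ by $\varphi\mapsto g\varphi\sigma(g)^{-1}$. Its orbits correspond to the isomorphism classes of Frobenius kernels over $k$.

\begin{lemma}\label{lem HW}
Let $Z\subset R$ be irreducible, locally closed and $C$-stable, of codimension $e$. The locus in $\Ascr_0$ where the Hasse-Witt matrix lies in $Z$ is empty or of pure codimension $e$.
\end{lemma}

\begin{proof}
Let $U\subset\Ascr_0$ be open with a graded basis of $\Lie H$. We show that the resulting map $C\times U\to R$ is smooth, which implies the lemma. At a point of $U$ consider the structure matrix of the covariant Dieudonn\'e module, with respect to a basis adapted to the Hodge filtration. It is invertible. Its first block column modulo $p$ is $\binom{\varphi}{\psi}$, where $\varphi$ is the Hasse-Witt matrix. By the theorems of Serre-Tate and Grothendieck-Messing, first-order deformations of the point change $\varphi$ to $\varphi+t\psi$, where $t$ is an arbitrary graded matrix. Since $\sigma$ has differential zero, the image of the differential consists of all $x\varphi+t\psi$ with $x\in\Lie C$. This is all of $R$, because $\binom{\varphi}{\psi}$ is injective.
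\end{proof}

\section{Periodic chains of lattices}\label{sect chains}

\subsection{Two kinds of chains}

Let $N$ be a finite-dimensional $L$-vector space. Let $\Phi$ be a bijection of $N$ which is semilinear for some non-zero power of $\sigma$ and has positive slopes. Put $J=\Aut(N,\Phi)$. We treat two cases at once:
\[
 (A,B)=(p,\Phi)\qquad\text{or}\qquad(A,B)=(\Phi,p).
\]
Let $c=\val\det A$. The \emph{profile} of $(N,A,B)$ is the multiset of $c$ positive rational numbers to which each isoclinic component $N'$ contributes
\[
 \alpha=\frac{\val\det(B|N')}{\val\det(A|N')}\quad\text{with multiplicity }\val\det(A|N').
\]
We write $N^\alpha$ for this component. In the first case the profile consists of the Newton slopes of $\Phi$. In the second case a simple summand of rank $h_i$ and slope $c_i/h_i$ contributes $h_i/c_i$ with multiplicity $c_i$.

A \emph{chain} is a family of lattices $\Lambda=(\Lambda_j)_{j\in\ZZ}$ in $N$ such that $\Lambda_{j+1}\subset\Lambda_j$ has colength one and $\Lambda_{j+c}=A\Lambda_j$. Its union is $N$ and its intersection is $0$.

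Let $\Wt$ be the extended affine Weyl group of $\GL_c$, viewed as the group of permutations $v$ of $\ZZ$ with $v(j+c)=v(j)+c$. Denote its length function by $\ell$. For $c\ge2$ the simple reflection $s_u$ interchanges $u-1$ and $u$, together with their translates by $c\ZZ$. We have $vs_u<v$ if and only if $v(u-1)>v(u)$.

For two chains define $v=\pos(\Lambda,\Lambda')$ by letting $v(j)$ be the largest $i$ with $\Lambda'_j\subset\Lambda_i+\Lambda'_{j+1}$. This is the Jordan-H\"older permutation of the two filtrations. So $v\in\Wt$ and $\pos(\Lambda',\Lambda)=v^{-1}$. The definition gives
\begin{equation}\label{eq rank}
 \length\bigl((\Lambda'_j+\Lambda_i)/\Lambda_i\bigr)=\#\{j'\ge j\mid v(j')<i\}.
\end{equation}
The group $J$ acts on the variety
\[
 Y_v=\{\Lambda\mid\pos(\Lambda,B\Lambda)=v\}.
\]
For $N=L^c$, $A=p$ and $B=\beta\sigma$, this is the affine Deligne-Lusztig variety $X_v(\beta)$ of Iwahori level.

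Call $v$ \emph{positive} if $v(j)>j$ for all $j$. For $B=p$ only positive elements occur, since $p\Lambda_j\subset\Lambda_{j+1}$.

For a variety $Y$ with $J$-action put $\lead(Y)=m\,z^{\dim Y}$, where $z$ is a variable and $m$ is the number of $J$-orbits of top-dimensional irreducible components. Put $\lead(\emptyset)=0$. Let $\oplus$ denote the leading term of the sum. Then $\lead$ is additive for finite decompositions into $J$-stable locally closed subsets.

Moreover $\lead(Y)=z^r\lead(Y')$ if there is an equivariant surjection $Y\to Y'$ of finite type whose fibres are irreducible of dimension $r$. Indeed, the preimage of an irreducible $Z\subset Y'$ then has exactly one component of dimension $\dim Z+r$, and its other components are smaller. We also apply this to maps with locally closed graph, by applying it to the two projections from the graph.

\begin{proposition}\label{prop reciprocity}
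If $v$ is positive, then $\lead(Y_v)$ depends only on $v$ and on the profile. In particular it is the same in the two cases.
\end{proposition}

The proof takes the rest of this section.

\subsection{Deligne-Lusztig reduction}

Fix $s=s_u$. The \emph{pencil} of a chain $\Lambda$ consists of the chains which agree with $\Lambda$ at all indices not congruent to $u$ modulo $c$. It is the variety of submodules of length one in $\Lambda_{u-1}/\Lambda_{u+1}$. So it is a projective line if $p$ kills this module, and a point otherwise. The latter happens only for $B=p$.

\begin{lemma}\label{lem pencil}
Let $\pos(\Lambda,\Lambda')=v$. As $\Lambda'$ moves in its pencil, the position takes values in $\{v,vs\}$, and the shorter of the two is taken exactly once. The same holds with $\{v,sv\}$ as $\Lambda$ moves in its pencil.
\end{lemma}

\begin{proof}
Only the values of $v$ at $u-1$ and $u$ and their translates can change. The filtration induced by $\Lambda$ on $\Lambda'_{u-1}/\Lambda'_{u+1}$ has two jumps $i<i'$ and one intermediate step. If $\Lambda'_u$ is this step, the values at $(u-1,u)$ are $(i,i')$. Otherwise they are $(i',i)$. The second assertion follows by taking inverses.
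\end{proof}

Recall that if $\ell(svs)=\ell(v)$ and $\ell(sv)=\ell(vs)$, then $svs=v$.

\begin{lemma}\label{lem positive}
If $v$ is positive and $\ell(svs)\le\ell(v)$, then $sv$ and $svs$ are positive.
\end{lemma}

\begin{proof}
Multiplying a positive element $x$ by $s$, on either side, can destroy positivity only if $x(u-1)=u$. Suppose $v(u-1)=u$. Then $v(u)>v(u-1)$ and $v^{-1}(u-1)<v^{-1}(u)$, so $vs>v$ and $sv>v$. Also $svs(u)=u-1$, so $svs\ne v$. Hence $\ell(svs)=\ell(v)+2$, a contradiction. Thus $sv$ is positive. Since $v(u-1)\ne u-1$, we have $sv(u-1)\ne u$, so $svs$ is positive too.
\end{proof}

\begin{lemma}\label{lem reduction}
Let $v$ be positive.
\begin{enumerate}
\item If $\ell(svs)=\ell(v)$, then $\lead(Y_v)=\lead(Y_{svs})$.
\item If $\ell(svs)=\ell(v)-2$, then $\lead(Y_v)=z\lead(Y_{sv})\oplus z\lead(Y_{svs})$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $svs\ne v$. We may also assume $sv<v$: in (1) we interchange $v$ and $svs$ if necessary, using Lemma~\ref{lem positive}.

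For $\Lambda\in Y_v$ let $\Lambda^1$ be the unique member of its pencil with $\pos(\Lambda^1,B\Lambda)=sv$. As $B\Lambda^1$ lies in the pencil of $B\Lambda$, we get an equivariant map
\[
 Y_v\to Y_{sv}\cup Y_{svs},\qquad\Lambda\mapsto\Lambda^1
\]
with locally closed graph. By Lemma~\ref{lem pencil}, its fibre over $\Lambda^1$ consists of the members $\Lambda\ne\Lambda^1$ of the pencil with $\pos(\Lambda^1,B\Lambda)=sv$.

In (1) we have $sv<svs$. So exactly one member of the pencil has this position, and it differs from $\Lambda^1$ if and only if $\Lambda^1\in Y_{svs}$. The map is therefore a bijection onto $Y_{svs}$.

In (2) we have $svs<sv$, so all members but one have this position. If $\Lambda^1\in Y_{sv}$, the exceptional member is not $\Lambda^1$. The pencil is then a projective line, and the fibre is the complement of two points. If $\Lambda^1\in Y_{svs}$, the fibre is the complement of $\Lambda^1$ in its pencil. It remains to exclude that this pencil is a point. In that case $B=p$ and $p\Lambda^1_{u-1}\not\subset\Lambda^1_{u+1}$. By \eqref{eq rank} and positivity this means $svs(u-1)=u$. Then $v(u)=u-1$, which is impossible.
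\end{proof}

\subsection{Elements with a height function}

For $v\in\Wt$ and $j\in\ZZ$ put
\[
 \alpha(j)=\lim_{m\to\infty}\frac{v^m(j)-j}{mc}.
\]
This rational number is invariant under $v$ and under translation by $c$. It is positive if $v$ is.

\begin{definition}
A \emph{height function} for $v$ is a non-decreasing map $y\colon\ZZ\to\RR$ with
\[
 y(j+c)=y(j)+1,\qquad y(v(j))=y(j)+\alpha(j),
\]
such that $\alpha$ is constant on each fibre of $y$. The non-empty fibres are called \emph{levels}.
\end{definition}

We need the following theorem of He and Nie \cite[\S2]{HN14}. For every $v\in\Wt$ there is a sequence $v=v_0,\dots,v_m$ with $v_{i+1}=sv_is$ for simple reflections $s$ and $\ell(v_{i+1})\le\ell(v_i)$, such that the closed base alcove contains a regular point of $V_{v_m}$. Here $V_{v_m}$ is the affine subspace of the apartment on which $v_m$ acts as the translation by its Newton vector. A point of it is regular if every wall through the point contains $V_{v_m}$.

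Identify the apartment with the maps $y\colon\ZZ\to\RR$ satisfying $y(j+c)=y(j)+1$. The closed base alcove consists of the non-decreasing maps, and $V_v$ is given by $y\circ v=y+\alpha$. Since $V_v$ is stable under adding $\alpha$, a wall $y(j)=y(j')$ can contain it only if $\alpha(j)=\alpha(j')$. Hence $v_m$ has a height function.

\begin{lemma}\label{lem height}
Let $v$ be positive with height function $y$. Then $Y_v$ is non-empty if and only if the profile is $\{\alpha(1),\dots,\alpha(c)\}$. In this case $\lead(Y_v)=z^I$, where
\[
 I=\#\{(j,j')\mid 1\le j\le c,\ j<j',\ y(j)=y(j'),\ v(j)>v(j')\}.
\]
\end{lemma}

\begin{proof}
For a chain $\Lambda$ and $t\in\RR$ put $\Lambda(t)=\Lambda_j$, where $j$ is minimal with $y(j)\ge t$. Let $\gr_t$ be the graded pieces of this filtration. Their lengths are $\#y^{-1}(t)$. Note that $v$ maps a level $y^{-1}(t)$ of slope $\alpha$ bijectively onto $y^{-1}(t+\alpha)$.

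\emph{Step 1: every $\Lambda\in Y_v$ splits along the isoclinic components.} Let $\alpha_0=a/m$ be the least value of $\alpha$. By \eqref{eq rank} we have $B\Lambda(t)\subset\Lambda(t+\alpha_0)$. By the same formula, the induced map $\gr_t\to\gr_{t+\alpha_0}$ has image of length
\[
 \#\{j\mid y(j)=t,\ \alpha(j)=\alpha_0\}.
\]
It is thus bijective on the levels of slope $\alpha_0$ and zero on the others. The operator $\theta=B^mA^{-a}$ therefore preserves every $\Lambda(t)$, and it is bijective or zero on $\gr_t$ accordingly.

The Fitting decomposition for $\theta$ splits every $\Lambda(t)$ along $N=N^{\alpha_0}\oplus N''$, where $N''$ is the sum of the other isoclinic components. The levels of slope $\alpha_0$ come from $N^{\alpha_0}$ and all others from $N''$. Since each $\gr_t$ comes from a single summand, all $\Lambda_j$ split. After renumbering, the chain in $N''$ has as its position the restriction of $v$ to $\{j\mid\alpha(j)>\alpha_0\}$, and $y$ restricts to a height function for it. By induction
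\begin{equation}\label{eq filtration}
 \Lambda(t)=\bigoplus_\alpha\Lambda^\alpha(t),\qquad A\Lambda^\alpha(t)=\Lambda^\alpha(t+1),\qquad B\Lambda^\alpha(t)=\Lambda^\alpha(t+\alpha),
\end{equation}
where $\Lambda^\alpha(t)\subset N^\alpha$ jumps exactly at the levels of slope $\alpha$, by their cardinalities. In particular the profile is as claimed, and $p$ kills every $\gr_t$.

\emph{Step 2: non-emptiness.} Take vectors $e_j$ ($j\in\ZZ$) with $Ae_j=e_{j+c}$ and $Be_j=e_{v(j)}$. The relation for $p$ defines an $L$-vector space, and the other relation defines $\Phi$ on it. The spans of the sets $\{e_{j'}\mid j'\ge j\}$ form a chain of position $v$. By Step~1 and the Dieudonn\'e-Manin classification, this isocrystal is isomorphic to $(N,\Phi)$ if the profile is the stated one. Assume this from now on.

\emph{Step 3: the filtrations \eqref{eq filtration} with the given jumps form one $J$-orbit.} Each $\Lambda^\alpha(\bullet)$ is a $p$-periodic lattice chain of prescribed type, which $\Phi$ shifts by a prescribed amount. Let $\mathcal P\subset\prod_\alpha\GL(N^\alpha)$ be the parahoric subgroup fixing one such filtration. It is normalised by $\Phi$. Any other filtration is the image of this one under some $g\in\prod_\alpha\GL(N^\alpha)$, and $g^{-1}\Phi g\Phi^{-1}\in\mathcal P$. By Lang's theorem for $\mathcal P$ we can choose $g\in J$.

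The orbit $J/(J\cap\mathcal P)$ is discrete. By Lang's theorem for the pro-unipotent radical of $\mathcal P$, the group $J\cap\mathcal P$ surjects onto the finite group $\Gamma$ of graded automorphisms of $\bigoplus_t\gr_t$ which commute with $A$ and $B$.

\emph{Step 4: the chains over a given filtration.} A chain refining \eqref{eq filtration} is an $A$-periodic family of full flags in the $\gr_t$. It lies in $Y_v$ if and only if, for each level, the flag in $\gr_{t+\alpha}$ and the image under $B$ of the flag in $\gr_t$ have the relative position given by $v\colon y^{-1}(t)\to y^{-1}(t+\alpha)$.

Choose one $t$ in each orbit of levels under $A$ and $B$, and write its slope as $a/m$ in lowest terms. Transport the flags of the orbit to $\gr_t$. We get flags $\mathcal F_0,\dots,\mathcal F_m$ with prescribed consecutive relative positions and $\mathcal F_m=B^{-m}A^a\mathcal F_0$. As $a,m>0$, the operator $B^{-m}A^a$ is semilinear for a non-zero power of $\sigma$ in both cases. So the fibre is a product of the Deligne-Lusztig varieties attached to sequences of Weyl group elements.

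Such a variety is the quotient by a Borel subgroup of the pull-back, under the Lang map, of an irreducible variety. Its dimension is the sum of the lengths of the relative positions, and the finite group permutes its irreducible components transitively. Hence the fibre has dimension $I$, and $\Gamma$ is transitive on its components. Together with Step~3 this proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop reciprocity}]
We use induction on $\ell(v)$. Choose $v_0,\dots,v_m$ as in the theorem of He and Nie. All of them are positive by Lemma~\ref{lem positive}. If their length is constant, Lemma~\ref{lem reduction}(1) and Lemma~\ref{lem height} give the claim. Otherwise apply Lemma~\ref{lem reduction}(1) up to the first drop in length, and then Lemma~\ref{lem reduction}(2). This expresses $\lead(Y_v)$ through two shorter positive elements which depend only on $v$.
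\end{proof}

\section{Frobenius kernels on Rapoport-Zink spaces}\label{sect RZ}

\subsection{The double coset of a Frobenius kernel}

The points of $\Mscr(b)$ are the graded Dieudonn\'e lattices $M=\bigoplus M_\tau$ with $\dim M_\tau/VM_{\tau+1}=r_\tau$ in a fixed graded isocrystal $\bigoplus N_\tau$.

Each $M$ is canonically the direct sum of a part on which $V$ is bijective and a part on which $V$ is topologically nilpotent. The first corresponds to the multiplicative part of $H$. It ranges over a discrete set on which the corresponding factor of $J$ is transitive. So it does not affect $\lead$, and we discard it. Then $\Phi=V^f$ has positive slopes on $N_0$, and $\val\det\Phi=c$. The profile of $(N_0,\Phi,p)$ consists of the slopes of $b^\dagger$.

Put $L_i=V^iM_i\subset N_0$ for $i\in\ZZ$. This identifies $\Mscr(b)$, up to universal homeomorphism, with the variety of families of lattices satisfying
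\begin{equation}\label{eq partial}
 pL_i\subset L_{i+1}\subset L_i,\qquad\dim L_i/L_{i+1}=r_i,\qquad L_{i+f}=\Phi L_i.
\end{equation}
Define $a_i$ by $a_0=0$ and $a_{i+1}=a_i+r_i$. We call the intervals $[a_i,a_{i+1})$ in $\ZZ$ \emph{blocks}. Let $W_P\subset\Wt$ be the subgroup preserving each block, so that $P\backslash\GL_c(L)/P=W_P\backslash\Wt/W_P$. The double coset of $v$ is equivalent to the collection of numbers
\[
 \#\{u\ge a_i\mid v(u)<a_j\},\qquad i,j\in\ZZ.
\]
Call a double coset \emph{positive} if its elements map each block into the union of the later blocks. Its elements are then positive.

Refine $(L_i)$ to a chain $\Lambda$ with $\Lambda_{a_i}=L_i$, for $(A,B)=(\Phi,p)$. We define $w$ to be the double coset of $\pos(\Lambda,p\Lambda)$. By \eqref{eq rank} it does not depend on the refinement, and it is positive.

\begin{lemma}\label{lem dictionary}
The double coset $w$ and the isomorphism class of $H[F]$ with its $O_E$-action determine each other. For $E=\QQ_p$, the type $\lambda$ corresponds to the double coset of $p^{\lambda+(1,\dots,1)}$.
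\end{lemma}

\begin{proof}
The multiplicative part of $H[F]$ is determined by its order, and hence by the other part. The Dieudonn\'e module of the other part is $Q=M/FM$, with the nilpotent operator $V$. It has a graded Jordan basis. Its isomorphism class is therefore equivalent to the dimensions of the cokernels of $V^{j-i}\colon Q_j\to Q_i$ for $i\le j$.

The map $V^i$ identifies $Q_i$ with $L_i/pL_{i-1}$, and this cokernel with $L_i/(L_j+pL_{i-1})$. By \eqref{eq rank} its dimension is
\[
 a_j-a_i-\#\{u\ge a_{i-1}\mid v(u)<a_j\}
\]
for any $v\in w$. For $j<i$ the last term vanishes by positivity. This proves the first assertion.

Now let $f=1$ and $v(u)=u+c(\lambda_{u+1}+1)$ for $0\le u<c$. The cokernel of $V^j$ has dimension $cj-\sum_i\max(j-\lambda_i,0)=\sum_i\min(\lambda_i,j)$. So $V$ has Jordan type $\lambda$.
\end{proof}

\subsection{Proof of the reciprocity}

\begin{proof}[Proof of Theorems~\ref{thm RZ}(1) and \ref{thm general}(1)]
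Let $w$ be positive and $v\in w$. For $\Lambda\in Y_v$ the lattices $L_i=\Lambda_{a_i}$ satisfy \eqref{eq partial}, by \eqref{eq rank}. So we have a surjection
\[
 \bigcup_{v\in w}Y_v\to\Mscr(b)^w.
\]
Its fibres are the products of the full flag varieties of the vector spaces $L_i/L_{i+1}$ for $0\le i<f$. The projection $\bigcup_{v\in w}X_v(b^\dagger)\to X_w(b^\dagger)$ has the same fibres. The triples $(N_0,\Phi,p)$ and $(L^c,p,b^\dagger\sigma)$ have the same profile. Proposition~\ref{prop reciprocity} therefore gives
\[
 \lead\bigl(\Mscr(b)^w\bigr)=\lead\bigl(X_w(b^\dagger)\bigr).
\]
This is Theorem~\ref{thm RZ}(1). Theorem~\ref{thm general}(1) follows by \eqref{eq product}.
\end{proof}

\begin{remark}\label{rem all classes}
Suppose $\Ascr_0^w\ne\emptyset$. Then every $\beta$ with $X_w(\beta)\ne\emptyset$ equals $b^\dagger$ for some $b\in B(G,\mu)$. Indeed, $\beta$ has positive slopes because $w$ is positive. By Proposition~\ref{prop reciprocity}, the isocrystal with the reciprocal slopes contains a family \eqref{eq partial}. This family defines a graded Dieudonn\'e module with the given $r_\tau$, to which we add the multiplicative part.
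\end{remark}

Now let $E=\QQ_p$. Then $p^{-1}b^\dagger$ has Newton point $\nu^\dagger(b)$, and $X_w(b^\dagger)$ is the affine Deligne-Lusztig variety $X_\lambda(p^{-1}b^\dagger)$ in the affine Grassmannian of $\GL_c$. For $\beta\in B(\GL_c)$ the following is known.

\begin{itemize}
\item $X_\lambda(\beta)\ne\emptyset$ if and only if $\nu(\beta)\le\lambda$ \cite{KR03}.
\item In this case its dimension is $\langle\rho_c,\lambda-\nu(\beta)\rangle-\frac12\defect(\beta)$ \cite{GHKR06,Vi06,Zhu17}.
\item The number of orbits of its top-dimensional components is the multiplicity of $\lambda_\beta$ in the representation of $\GL_c$ of highest weight $\lambda$ \cite{Nie22,ZZ20}. Here the partial sums of $\lambda_\beta\in\ZZ^c$ are the integer parts of those of $\nu(\beta)$.
\end{itemize}

For $\beta=p^{-1}b^\dagger$ the weight $\lambda_\beta$ is a permutation of $\lambda(b)$, so its multiplicity is $K_{\lambda,\lambda(b)}$. Moreover $\langle\rho_c,\lambda\rangle=\frac12(c-1)|\lambda|-n(\lambda)$, and $|\lambda|$ is fixed by $b$. So the largest dimension occurs when $\lambda$ has at most one part, and it must equal $\dim\Mscr(b)$. Using \eqref{eq product} we obtain the following.

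\begin{corollary}\label{cor numerical}
Let $E=\QQ_p$. The varieties $\Ascr_0^{b,\lambda}$ and $\Mscr(b)^\lambda$ are non-empty if and only if $\nu^\dagger(b)\le\lambda$. In this case
\[
 \dim\Ascr_0^{b,\lambda}=\delta(b)-n(\lambda),\qquad
 \lead\bigl(\Mscr(b)^\lambda\bigr)=K_{\lambda,\lambda(b)}\,z^{\dim\Mscr(b)-n(\lambda)}.
\]
\end{corollary}

\section{Equidimensionality and closure relations}\label{sect closure}

\subsection{The case $E=\QQ_p$}

Fix a partition $\lambda$ with at most $c$ parts and $|\lambda|\le d$. Put $m_j=\#\{i\mid\lambda_i\ge j\}$, so that $n(\lambda)=\sum_j\binom{m_j}{2}$. Let $T\subset\Ascr_0$ be the locus where the type of $H[F]$ is $\preceq\lambda$. It is closed, being defined by the conditions
\begin{equation}\label{eq kernels}
 \dim\ker\varphi^j\ge m_1+\dots+m_j\qquad(j\ge1)
\end{equation}
on the $p$-linear Hasse-Witt map $\varphi$.

\begin{lemma}\label{lem codim}
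Every irreducible component of $T$ has codimension $|\lambda|+2n(\lambda)$ in $\Ascr_0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem HW} it suffices to show that the subset $Z\subset R$ defined by \eqref{eq kernels} is irreducible of this codimension. Consider the pairs of a $p$-linear endomorphism $\varphi$ of $k^d$ and a flag $0=K_0\subset K_1\subset\cdots$ with
\[
 \dim K_j=m_1+\dots+m_j,\qquad\varphi(K_j)\subset K_{j-1}.
\]
They form a vector bundle over a flag variety. Put $l=|\lambda|$ and $x=\frac12(l^2-\sum m_j^2)$. The base has dimension $x+l(d-l)$, and the fibre has dimension $x+d(d-l)$. The total space is thus irreducible of dimension $d^2-\sum m_j^2$, and $\sum m_j^2=|\lambda|+2n(\lambda)$.

It maps properly to $Z$. The fibre over an endomorphism of type $\lambda$ is one point, so it remains to prove surjectivity. Let $\varphi$ have type $\lambda'\preceq\lambda$. Index a Jordan basis of its nilpotent part by the diagram of $\lambda'$, so that $\varphi$ moves each box to the left. Remove boxes from the last columns until $l$ boxes remain. The column lengths of the remaining diagram dominate $(m_j)$. So it can be filled with $m_j$ entries $j$, for each $j$, increasing strictly along the rows. Take for $K_j$ the span of the boxes with entry at most $j$.
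\end{proof}

Let $b_\lambda\in B(G,\mu)$ be the class whose component in $G'$ is maximal, and for which $H$ has the simple factors $(c_i,d_i)=(1,\lambda_i)$ for $1\le i\le c$ and $d-|\lambda|$ factors $(0,1)$. Thus $\nu^\dagger(b_\lambda)=\lambda$.

\begin{lemma}\label{lem generic}
We have $T\subset\Ascr_0^{\le b_\lambda}$ and $\delta(b_\lambda)-n(\lambda)=\dim\Ascr_0-|\lambda|-2n(\lambda)$.
\end{lemma}

\begin{proof}
For a class $b$, join the vectors $(c_i,d_i)$ with $c_i>0$ in order of increasing slope. This gives the graph of a convex function $g_b$ on $[0,c]$. Together with a final vertical segment it is a shear of the convex Newton polygon. So the order on the factor $\GL_h$ is given by $b'\le b\Leftrightarrow g_{b'}\ge g_b$.

If $\Ascr_0^{b,\lambda'}\ne\emptyset$, then $g_b\ge g_{b_{\lambda'}}$ by Corollary~\ref{cor numerical}. For an integer $x\in[0,c]$, the value $g_{b_\lambda}(x)$ is the sum of the $x$ smallest entries of $\lambda$. Hence
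\[
 g_{b_\lambda}(x)=\max_{j\ge0}\Bigl(\sum_i\min(\lambda_i,j)-j(c-x)\Bigr).
\]
So $\lambda'\preceq\lambda$ implies $g_{b_{\lambda'}}\ge g_{b_\lambda}$. This proves the inclusion.

By Corollary~\ref{cor numerical}, $\delta(b_\lambda)-n(\lambda)$ is the dimension of $\Ascr_0^{b_\lambda,\lambda}$. We compute it by (N3). The factor $G'$ contributes $\dim\Ascr_0-cd$. The variety $\Mscr(b_\lambda)^\lambda$ has the dimension of $X_\lambda(p^\lambda)$, which is zero. The factor $\GL_h$ contributes
\[
 \sum_{i<j}|c_id_j-c_jd_i|=\sum_{1\le i<j\le c}(\lambda_i-\lambda_j)+c(d-|\lambda|)=cd-|\lambda|-2n(\lambda)
\]
to $\langle2\rho,\nu(b_\lambda)\rangle$. The sum is as claimed.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm main} and \ref{thm RZ}(2)]
Theorem~\ref{thm main}(1) is part of Corollary~\ref{cor numerical}. Let $\lambda'\preceq\lambda$ have column lengths $m'_j$. Convexity and summation by parts give
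\[
 n(\lambda')-n(\lambda)\ge\sum_jm_j(m'_j-m_j)=\sum_j(m_j-m_{j+1})\sum_{i\le j}(m'_i-m_i)\ge0.
\]
Hence $\dim(T\cap\Ascr_0^b)\le\delta(b)-n(\lambda)$ for all $b$. By Lemmas~\ref{lem codim} and \ref{lem generic} we can apply Lemma~\ref{lem purity} with $b_1=b_\lambda$ and $e=n(\lambda)$.

Suppose $\Ascr_0^{b,\lambda}\ne\emptyset$, so that $b\le b_\lambda$. Then the closed set
\[
 T\cap\Ascr_0^{\le b}=\bigcup_{b'\le b,\ \lambda'\preceq\lambda}\Ascr_0^{b',\lambda'}
\]
has pure dimension $\delta(b)-n(\lambda)$. Every non-empty term other than $\Ascr_0^{b,\lambda}$ has smaller dimension. This is clear for $b'<b$. For $b'=b$ we have $|\lambda'|=|\lambda|$, and $n$ is strictly decreasing for the dominance order. So $\Ascr_0^{b,\lambda}$ is dense in the closed set, which proves (2) and (3).

By (N3) the variety $\Mscr(b)^\lambda$ is then equidimensional too. Theorem~\ref{thm RZ}(2) now follows from Corollary~\ref{cor numerical}.
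\end{proof}

\begin{remark}
If $G_{\QQ_p}$ has several factors with $E=\QQ_p$, their Frobenius kernels may be prescribed simultaneously. The proof is the same, with products of Rapoport-Zink spaces and of spaces of matrices, and with the sum of the numbers $n(\lambda)$.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor deformation}]
Take a unitary Shimura variety of signature $(c,d)$ for an imaginary quadratic field in which $p$ splits. By (N1), $H_0$ occurs at a point $x\in\Ascr_0(k')$. The geometric generic fibre of any deformation also occurs in $\Ascr_0$. So the three conditions are necessary, by semicontinuity and Theorem~\ref{thm main}(1).

If they hold, $x$ lies in the closure of $\Ascr_0^{b,\lambda}\otimes k'$ by Theorem~\ref{thm main}(3). If it lies in the stratum itself, take the constant deformation. Otherwise choose a curve through $x$ with generic point in the stratum, and complete its normalisation at a point above $x$.
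\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem~\ref{thm general}(2)]
We may assume $\Ascr_0^w\ne\emptyset$. This set is equidimensional by Lemma~\ref{lem HW}, and the number of summands with $c_i=0$ is constant on it.

Let $q$ be the number of all simple summands $(h_i,c_i)$ for the class $b$. By \cite[Thm.~1.2]{Ham15}, up to a constant independent of $b$, the dimension of $\Mscr(b)$ is
\[
 \frac q2-\frac12\sum_{i<j}|h_ic_j-h_jc_i|.
\]
On $\Ascr_0^w$ this differs from $-\langle\rho_c,\nu(b^\dagger)\rangle-\frac12\defect(b^\dagger)$ by a constant. By part (1) and the assumption, there is thus an integer $e$ with $\dim\Ascr_0^{b,w}=\delta(b)-e$ whenever this stratum is non-empty.

The double coset $w$ is irreducible, so there is a largest $\sigma$-conjugacy class meeting it. For fixed multiplicative rank, passing to reciprocal slopes reflects the Newton polygons and preserves their order. By Remark~\ref{rem all classes} there is therefore a largest class $b_1$ occurring on $\Ascr_0^w$. Then $\dim\Ascr_0^w=\delta(b_1)-e$, and Lemma~\ref{lem purity} with $T=\Ascr_0^w$ gives the assertion.
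\end{proof}

\section{Counterexamples to further extensions}\label{sect examples}

\subsection{The case $E\ne\QQ_p$}

Let $v\in\Wt$ be arbitrary. Multiplying $v$ and $\beta$ by the same power of $p$ does not change $X_v(\beta)$, so we may assume that $v$ is positive. Take $f=c$, all $r_\tau=1$ and $h=\val\det v$. This EL datum is a factor of an unramified PEL datum \cite[\S4.4]{Ham15}, and $P$ is an Iwahori subgroup. The construction in Remark~\ref{rem all classes} shows that every non-empty $X_v(\beta)$ occurs in Theorem~\ref{thm RZ}(1). Thus, as $E$ varies, determining the non-empty strata $\Ascr_0^{b,w}$ and their dimensions is equivalent to the same problem for all affine Deligne-Lusztig varieties in the affine flag varieties of general linear groups.

\subsection{Two kernels, and the Siegel case}

Let $\lambda=(2,2,1,1)$. Let $b$ be the class with slopes $1/3$ and $2/3$, each of multiplicity $6$, and let $b_0$ be the supersingular class.

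\begin{proposition}
\begin{enumerate}
\item Let $E=\QQ_p$, $c=d=6$ and $G'=\GG_m$. Let $T$ be the locus where both $H[F]$ and $H^\vee[F]$ have type $\lambda$. Then $T\cap\Ascr_0^b$ has codimension $8$ in $\Ascr_0^b$, whereas $T\cap\Ascr_0^{b_0}$ has codimension at most $7$ in $\Ascr_0^{b_0}$.
\item Let $\Ascr_0$ be the Siegel variety of genus $6$. Let $T$ be the locus where the Frobenius kernel of the abelian variety has type $\lambda$. Then the corresponding codimensions are $5$ and at most $4$.
\end{enumerate}
\end{proposition}

\begin{proof}
The triple $(\delta(b),\langle2\rho,\nu(b)\rangle,\delta(b_0))$ equals $(20,12,15)$ in (1) and $(12,7,9)$ in (2). In both cases $T$ is given by the conditions
\begin{equation}\label{eq example}
 V^2M\subset FM,\qquad F^2M\subset VM,\qquad\dim M/(FM+VM)=4
\end{equation}
on the Dieudonn\'e module.

Let $M$ have class $b$ and satisfy \eqref{eq example}. It is stable under $p^{-1}F^3$ and $p^{-1}V^3$. By the Fitting decomposition it is the sum of its two isoclinic parts. Each part is spanned by the vectors in it which are fixed by one of these operators. So such lattices form a discrete subset of the Rapoport-Zink space. This subset is non-empty, as it contains the sum of four simple Dieudonn\'e modules of height $3$. By (N3), $T\cap\Ascr_0^b$ has dimension $\langle2\rho,\nu(b)\rangle$. This gives the codimensions $8$ and $5$.

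For $b_0$ choose a lattice $\Lambda$ with $F\Lambda=V\Lambda$. In (2) require also $\Lambda^\vee=F\Lambda$, which is possible as the genus is even. Let $F\Lambda\subset M\subset\Lambda$ be such that $U=M/F\Lambda$ has dimension $3$. In (2) require $U$ to be Lagrangian, so that $M$ is self-dual. These $M$ are Dieudonn\'e lattices and form a variety of dimension $9$ in (1) and $6$ in (2).

We have $F^2M+V^2M\subset p\Lambda\subset FM\cap VM$, which gives the first two conditions of \eqref{eq example}. The operator $\theta=V^{-1}F$ is a $\sigma^2$-linear bijection of $\Lambda$, and $FM+VM=V(M+\theta M)$. Hence
\[
 \dim M/(FM+VM)=3+\dim(U\cap\theta U).
\]
The condition $\dim(U\cap\theta U)=1$ defines a Deligne-Lusztig variety of codimension one in the Grassmannian, respectively the Lagrangian Grassmannian. So $T\cap\Ascr_0^{b_0}$ has dimension at least $8$ in (1) and at least $5$ in (2).
\end{proof}

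\begin{thebibliography}{GHKR06}

\bibitem[BS17]{BS17} B.~Bhatt and P.~Scholze, \emph{Projectivity of the Witt vector affine Grassmannian}, Invent. Math. \textbf{209} (2017).

\bibitem[CS17]{CS17} A.~Caraiani and P.~Scholze, \emph{On the generic part of the cohomology of compact unitary Shimura varieties}, Ann. of Math. \textbf{186} (2017).

\bibitem[DL76]{DL76} P.~Deligne and G.~Lusztig, \emph{Representations of reductive groups over finite fields}, Ann. of Math. \textbf{103} (1976).

\bibitem[dJO00]{dJO00} A.~J. de Jong and F.~Oort, \emph{Purity of the stratification by Newton polygons}, J. Amer. Math. Soc. \textbf{13} (2000).

\bibitem[GMV16]{GMV16} E.~Gorsky, M.~Mazin and M.~Vazirani, \emph{Affine permutations and rational slope parking functions}, Trans. Amer. Math. Soc. \textbf{368} (2016).

\bibitem[GHKR06]{GHKR06} U.~G\"ortz, T.~Haines, R.~Kottwitz and D.~Reuman, \emph{Dimensions of some affine Deligne-Lusztig varieties}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{39} (2006).

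\bibitem[GH10]{GH10} U.~G\"ortz and X.~He, \emph{Dimensions of affine Deligne-Lusztig varieties in affine flag varieties}, Doc. Math. \textbf{15} (2010).

\bibitem[Ham15]{Ham15} P.~Hamacher, \emph{The geometry of Newton strata in the reduction modulo $p$ of Shimura varieties of PEL type}, Duke Math. J. \textbf{164} (2015). Section numbers refer to arXiv:1312.0490.

\bibitem[Ham17]{Ham17} P.~Hamacher, \emph{The almost product structure of Newton strata in the deformation space of a Barsotti-Tate group with crystalline Tate tensors}, Math. Z. \textbf{287} (2017).

\bibitem[Har04]{Har04} S.~Harashita, \emph{The $a$-number stratification on the moduli space of supersingular abelian varieties}, J. Pure Appl. Algebra \textbf{193} (2004).

\bibitem[He14]{He14} X.~He, \emph{Geometric and homological properties of affine Deligne-Lusztig varieties}, Ann. of Math. \textbf{179} (2014).

\bibitem[HN14]{HN14} X.~He and S.~Nie, \emph{Minimal length elements of extended affine Weyl groups}, Compos. Math. \textbf{150} (2014).

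\bibitem[KR03]{KR03} R.~Kottwitz and M.~Rapoport, \emph{On the existence of $F$-crystals}, Comment. Math. Helv. \textbf{78} (2003).

\bibitem[Lu90]{Lu90} G.~Lusztig, \emph{Canonical bases arising from quantized enveloping algebras}, J. Amer. Math. Soc. \textbf{3} (1990).

\bibitem[Man05]{Man05} E.~Mantovan, \emph{On the cohomology of certain PEL-type Shimura varieties}, Duke Math. J. \textbf{129} (2005).

\bibitem[MV20]{MV20} E.~Mili\'cevi\'c and E.~Viehmann, \emph{Generic Newton points and the Newton poset in Iwahori-double cosets}, Forum Math. Sigma \textbf{8} (2020).

\bibitem[Nie22]{Nie22} S.~Nie, \emph{Irreducible components of affine Deligne-Lusztig varieties}, Camb. J. Math. \textbf{10} (2022).

\bibitem[Oo00]{Oo00} F.~Oort, \emph{Newton polygons and formal groups: conjectures by Manin and Grothendieck}, Ann. of Math. \textbf{152} (2000).

\bibitem[Oo01]{Oo01} F.~Oort, \emph{Newton polygon strata in the moduli space of abelian varieties}, in: Moduli of abelian varieties, Progr. Math. \textbf{195}, Birkh\"auser, 2001.

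\bibitem[SZ22]{SZ22} X.~Shen and C.~Zhang, \emph{Stratifications in good reductions of Shimura varieties of abelian type}, Asian J. Math. \textbf{26} (2022).

\bibitem[Vi06]{Vi06} E.~Viehmann, \emph{The dimension of some affine Deligne-Lusztig varieties}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{39} (2006).

\bibitem[Vi08]{Vi08} E.~Viehmann, \emph{Moduli spaces of $p$-divisible groups}, J. Algebraic Geom. \textbf{17} (2008).

\bibitem[Vi13]{Vi13} E.~Viehmann, \emph{Newton strata in the loop group of a reductive group}, Amer. J. Math. \textbf{135} (2013).

\bibitem[Vi20]{Vi20} E.~Viehmann, \emph{On the geometry of the Newton stratification}, in: Shimura varieties, Cambridge Univ. Press, 2020; arXiv:1511.03156.

\bibitem[VW13]{VW13} E.~Viehmann and T.~Wedhorn, \emph{Ekedahl-Oort and Newton strata for Shimura varieties of PEL type}, Math. Ann. \textbf{356} (2013).

\bibitem[ZZ20]{ZZ20} R.~Zhou and Y.~Zhu, \emph{Twisted orbital integrals and irreducible components of affine Deligne-Lusztig varieties}, Camb. J. Math. \textbf{8} (2020).

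\bibitem[Zhu17]{Zhu17} X.~Zhu, \emph{Affine Grassmannians and the geometric Satake in mixed characteristic}, Ann. of Math. \textbf{185} (2017).

\end{thebibliography}

\end{document}
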